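\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
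\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Euler obstructions for classical flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every integer occurs as a local Euler obstruction of a Schubert variety of type A. In particular, the non-negativity of Euler obstructions, which was conjectured by Mihalcea--Singh and is now known for all cominuscule spaces, does not extend to the flag manifolds of $GL_n$. Negative values occur for complete flags in $\C^n$ whenever $n\geq 120$, and the smallest value is $-2^{\Theta(n^2)}$. For a family of Schubert varieties in two-step flag manifolds we determine the Euler obstruction function in terms of a resolution and a Littlewood--Richardson coefficient, and we deduce that Mather classes of Schubert varieties of type A need not be effective. As an application, we show that Grassmannians and maximal isotropic Grassmannians are the only classical flag manifolds for which non-negativity persists when all dimensions are multiplied by a large integer.
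\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the values that local Euler obstructions can take on Schubert varieties. Mihalcea and Singh conjectured that in a cominuscule space these values are non-negative, and that the Mather classes of Schubert varieties are effective \cite[Conjecture~1.2]{MS1}. Both statements are now theorems. They follow from \cite{BFL} and \cite{BF} in types A, B and D, they were proved by LeVan and Raicu for the Lagrangian Grassmannian \cite{LR}, and they were checked in types $E_6$ and $E_7$ in \cite{MS2}. Mihalcea and Singh also raised the possibility that the conjecture holds in every flag manifold, while pointing out the lack of evidence in that generality \cite[Section~1]{MS1}. Some restriction is needed, since the Schubert surface in the adjoint variety of type $G_2$ is a cone over a twisted cubic and has Euler obstruction $-1$ at the vertex. To our knowledge, the question has remained open for all the classical groups. We answer it negatively in each classical type, and we show that in type A there is no constraint at all on the values.

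We fix a maximal torus, a Borel subgroup and a parabolic subgroup $\bT\subseteq\bB\subseteq\bP$ of a complex reductive group $\bG$. For a $\bT$-fixed point $w$ of $X=\bG/\bP$, we denote its Schubert cell by $X_w$ and the corresponding Schubert variety by $\ol{X}_w$. We write $y\leq w$ when $y\in\ol{X}_w$, and as in \cite{LR} we set
\[ e_{y,w}=\Eu_{\ol{X}_w}(y),\]
where $\Eu$ is the \defi{local Euler obstruction} of MacPherson \cite{Mac}. We write $Fl(d_1,\ldots,d_s;n)$ for the manifold of flags in $\C^n$ with dimensions $d_1,\ldots,d_s$, and $Fl(n)$ for the manifold of complete flags. Our first result is a counterpart of Polo's theorem that every polynomial with non-negative integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial of type A \cite{Polo}.

\begin{theorem}\label{thm:all-integers}
For every $z\in\Z$ there exist $n$ and $\bT$-fixed points $y\leq w$ of $Fl(n)$ such that $e_{y,w}=z$.
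\end{theorem}

The case $z=0$ shows that the vanishing of Euler obstructions, which is analyzed in \cite{LR} for the Lagrangian Grassmannian, also takes place in type A. The proof of Theorem~\ref{thm:all-integers} starts from an explicit family of examples. Let $M_d$ be the number of $2d\times 2d$ matrices with entries in $\{0,1\}$ all of whose row and column sums are equal to $d$.

\begin{theorem}\label{thm:blocks}
Let $d\geq 1$, $\ell\geq d+1$ and $n=(4d+2)\ell-2d-2$. There exist $y\leq w$ in $Fl(n)$ with
\[ e_{y,w}=\ell^{4d}-M_d.\]
\end{theorem}

\begin{example}\label{ex:120}
For $d=1$ and $\ell=2$ we have $n=8$ and $e_{y,w}=16-2=14$. In this case our construction gives the singularity discovered by Kashiwara and Saito \cite{KSa}. In general, $M_d$ counts the Eulerian orientations of the complete bipartite graph $K_{2d,2d}$. By a theorem of Schrijver \cite{Sch}, a loopless $2d$-regular graph with $N$ vertices has at least $\bigl(2^{-d}\binom{2d}{d}\bigr)^N$ Eulerian orientations, so
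\begin{equation}\label{eq:schrijver}
M_d\geq\left(2^{-d}\binom{2d}{d}\right)^{4d}.
\end{equation}
For $d=5$ and $\ell=6$ we get $n=120$ and $e_{y,w}\leq 6^{20}-(63/8)^{20}<0$. Since $Fl(120)$ is a Schubert variety in $Fl(n)$ for $n\geq 120$, negative Euler obstructions occur for all such $n$.
\end{example}

These examples use flags with many steps, so they leave room for a positivity theorem for spaces such as two-step flag manifolds or isotropic Grassmannians. They also do not settle the question for Mather classes: effectivity of these classes follows from non-negativity of the Euler obstructions, by \cite[Corollary~1.4]{AMSS}, but it is a priori weaker. Our second construction deals with both points. We index the $\bT$-fixed points $V_1\subset V_2$ of $Fl(a,b;n)$ by words in $\{\alpha,\beta,\gamma\}$, where the $i$th letter is $\alpha$ if $\vec{e}_i\in V_1$, $\beta$ if $\vec{e}_i\in V_2\setminus V_1$, and $\gamma$ otherwise. For $m\geq 1$ we consider the words
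\begin{equation}\label{eq:words}
\begin{aligned}
o&=\alpha^{5m-1}\,\beta^{8m-2}\,\gamma^{5m-1},\\
w&=(\beta\alpha)^{2m}\alpha^{m-1}\;(\gamma\beta)^{2m-1}\gamma\alpha(\beta\alpha)^{2m-1}\;\gamma^{m-1}(\gamma\beta)^{2m},
\end{aligned}
\end{equation}
so that $o$ is the point fixed by $\bB$. We also consider the partitions
\begin{equation}\label{eq:partitions}
\lambda=(3m-1,3m-2,\ldots,m)\qquad\text{and}\qquad\delta=(4m-1,4m-2,\ldots,1),
\end{equation}
and the integers
\[ \chi_m=\frac{(3m)!^2\,(4m)!}{m!^2}\qquad\text{and}\qquad c_m=c^{\delta}_{\lambda,\lambda'},\]
where $\lambda'$ is the conjugate of $\lambda$ and $c^{\delta}_{\lambda,\lambda'}$ is a Littlewood--Richardson coefficient.

\begin{theorem}\label{thm:two-step}
Let $X=Fl(5m-1,13m-3;18m-4)$, and let $o,w$ be as in \eqref{eq:words}.
\begin{enumerate}
\item We have $e_{o,w}=\chi_m-c_m$.
\item The coefficient of the point class in the Mather class of $\ol{X}_w$ is $\binom{6m-1}{2m}^2\chi_m-c_m$.
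\item We have $c_m\geq 2^{(m-1)(m-2)/3}$.
\end{enumerate}
In particular, if $m\geq 300$ then $e_{o,w}<0$ and the Mather class of $\ol{X}_w$ is not effective.
\end{theorem}

\begin{example}\label{ex:m=1}
For $m=1$ we get a Schubert variety of dimension $24$ in $Fl(4,10;14)$. We have $\lambda=\lambda'=(2,1)$ and $\delta=(3,2,1)$, hence $c_1=2$ and $e_{o,w}=864-2=862$.
\end{example}

By a \defi{classical flag manifold} with parameters $(d_1<\cdots<d_s;n)$ we mean either $Fl(d_1,\ldots,d_s;n)$ with $0<d_1$ and $d_s<n$ (type A), or a connected component of the variety of isotropic flags of dimensions $0<d_1<\cdots<d_s\leq n$ in a symplectic or orthogonal space of dimension $2n$ or $2n+1$ (types B, C, D). Its $N$th \defi{dilation} is the flag manifold of the same type with parameters $(Nd_1,\ldots,Nd_s;Nn)$. The next result says that, in the range where all dimensions are large, the theorems of \cite{BFL}, \cite{BF} and \cite{LR} cover every space in which positivity holds.

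\begin{theorem}\label{thm:classical}
Let $X$ be a classical flag manifold with parameters $(d_1,\ldots,d_s;n)$.
\begin{enumerate}
\item Some $e_{y,w}$ is negative if $X$ has type A and $\min(d_i,\,d_j-d_i,\,n-d_j)\geq 3000$ for some $i<j$, or if $X$ has type B, C or D and $\min(d_i,\,n-d_i)\geq 3000$ for some $i$.
\item The Euler obstructions $e_{y,w}$ are non-negative in every dilation of $X$ if and only if $X$ is a Grassmannian ($s=1$ in type A) or a maximal isotropic Grassmannian ($s=1$ and $d_1=n$ in types B, C, D).
\end{enumerate}
\end{theorem}

Finally, we find the order of growth of the smallest Euler obstruction in $Fl(n)$.

\begin{theorem}\label{thm:growth}
For all sufficiently large $n$, the minimum of the integers $e_{y,w}$ for $Fl(n)$ satisfies
\[ 2^{n^2/1000}\leq -\min_{y,w}\, e_{y,w}\leq n^2\cdot 2^{n(n+1)}.\]
\end{theorem}

The closest earlier work concerns characteristic cycles. When the intersection cohomology sheaf of $\ol{X}_w$ has an irreducible characteristic cycle, $e_{y,w}$ is the value at $1$ of a Kazhdan--Lusztig polynomial, and so it is positive for $y\leq w$ (see \cite[Section~1]{MS1}). Kashiwara and Saito showed that irreducibility holds in $Fl(n)$ for $n\leq 7$ and fails for $n=8$ \cite{KSa}, and their example is studied further in \cite{Bra}, \cite{VW} and \cite{Wil1}. As Example~\ref{ex:120} shows, its Euler obstruction is still positive. We control characteristic cycles through the differential of a resolution, an idea that goes back to \cite{BFL}. Euler classes of normal bundles to smooth fibers of resolutions play a role here similar to the one they have in Williamson's work on torsion \cite{Wil2}. We have not tried to optimize the constants, and we do not know the smallest $n$, between $8$ and $120$, for which $Fl(n)$ has a negative Euler obstruction.

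\bigskip

\noindent{\bf Organization.} Section~\ref{sec:resolutions} contains a formula for the Euler obstruction function of a variety with a suitable resolution. We apply it to block matrices in Section~\ref{sec:blocks} to obtain Theorem~\ref{thm:blocks}. In Section~\ref{sec:integers} we show how to form linear combinations of Euler obstructions, and we deduce Theorem~\ref{thm:all-integers}. Theorem~\ref{thm:two-step} is proved in Section~\ref{sec:two-step}, and Theorems~\ref{thm:classical} and~\ref{thm:growth} in Section~\ref{sec:classical}.

\section{Local Euler obstructions from resolutions}\label{sec:resolutions}

In this section we identify a class of resolutions whose fibers compute the local Euler obstruction at all points but one, and we find the correction at that point. We work over $\C$. For a closed irreducible subvariety $Y$ of a smooth variety $X$, we regard $\Eu_Y$ as a constructible function on $X$, which is $0$ outside $Y$ and $1$ at the smooth points of $Y$. We write $T^*_YX$ for the closure of the conormal bundle to the smooth locus of $Y$. The push-forward of a constructible function $\varphi$ along a proper map $\pi$ is given by $(\pi_*\varphi)(x)=\int_{\pi^{-1}(x)}\varphi\,d\chi$. We will use four standard facts.

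\begin{itemize}
\item[(E1)] The value $\Eu_Y(y)$ depends only on the germ of $Y$ at $y$. If $f:X'\to X$ is smooth and $f^{-1}(Y)$ is irreducible, then $\Eu_{f^{-1}(Y)}=\Eu_Y\circ f$. See \cite[Section~3]{Mac} and \cite[Section~3]{MS1}.

\item[(E2)] Every constructible function on $X$ can be written uniquely as $\varphi=\sum a_Y\Eu_Y$. We let $\Ch(\varphi)$ be the union of the varieties $T^*_YX$ with $a_Y\neq 0$, each of which has dimension $\dim X$. If $\pi:Z\to X$ is a proper map of smooth varieties and $\varphi$ is constructible on $Z$, then
\[ \Ch(\pi_*\varphi)\subseteq\{(\pi(z),\xi)\in T^*X : (z,\xi\circ d_z\pi)\in\Ch(\varphi)\}.\]
See \cite{Ken} or \cite[Sections~9.4 and~9.7]{KSc}.

\item[(E3)] If $Y$ is an irreducible cone of positive dimension in a vector space, and $\xi$ is a general linear form, then $\Eu_Y(0)=\int_{\{\xi=1\}}\Eu_Y\,d\chi$. This is \cite[Theorem~3.1]{BLS}, with the local hyperplane section replaced by the global one using the scaling action.

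\item[(E4)] The \defi{Mather class} of $Y$ is the image of $\Eu_Y$ under MacPherson's natural transformation \cite{Mac}. Hence, if $Y$ is projective, its component of dimension zero has degree $\int_Y\Eu_Y\,d\chi$.
\end{itemize}

To recognize Schubert varieties we will use the following observation. If $Y\subseteq\bG/\bP$ is locally closed, irreducible and $\bB$-stable, then its closure is a Schubert variety which contains $Y$ as an open subset. The values of $\Eu_Y$ on $Y$ are therefore among the integers $e_{y,w}$ with $y\leq w$.

\begin{lemma}\label{lem:collapse}
Let $\pi:Z\to X$ be a proper map of smooth irreducible varieties which is birational onto its image $Y$, and let $o\in Y$. Suppose that the following conditions hold.
\begin{enumerate}
\item The set of pairs $(z,v)$ with $z\in Z$, $\pi(z)\neq o$ and $0\neq v\in\ker(d_z\pi)$ has dimension smaller than $\dim Z$.
\item The point $o$ has an open neighborhood isomorphic to a vector space $H$ with origin $o$, over which $\pi$ is the projection $\cN\to H$ from the total space of a subbundle $\cN\subseteq F\times H$. Here $F$ is smooth and projective, and $\rk\cN=\dim F>0$.
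\end{enumerate}
Then
\[ \Eu_Y=\pi_*\one_Z-c\cdot\one_{\{o\}},\qquad\text{where}\qquad c=\int_F c_{\mathrm{top}}(\cN^*).\]
\end{lemma}

\begin{proof}
Let $Z_e$ be the set of points $z\notin\pi^{-1}(o)$ at which $\ker(d_z\pi)$ has dimension $e$. Let $\Sigma_e$ be the set of pairs $(z,\xi)$ with $z\in Z_e$, $\xi\in T^*_{\pi(z)}X$ and $\xi\circ d_z\pi=0$. It is a vector bundle over $Z_e$ of rank $\dim X-\dim Z+e$. For $e\geq 1$, condition (1) gives $\dim Z_e+e<\dim Z$, so $\dim\Sigma_e<\dim X$. The set $\Sigma_0$ is irreducible of dimension $\dim X$, and the closure of its image in $T^*X$ is $T^*_YX$. Since $\Ch(\one_Z)$ is the zero section, (E2) shows that the only possible components of $\Ch(\pi_*\one_Z)$ are $T^*_YX$ and $T^*_oX$. Evaluating at a general point of $Y$, we conclude that
\begin{equation}\label{eq:two-terms}
\pi_*\one_Z=\Eu_Y+c\cdot\one_{\{o\}}\qquad\text{for some }c\in\Z.
\end{equation}

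A general $\xi\in H^*$ defines a section of $\cN^*$, and we let $F_\xi$ be its zero locus. The bundle $\cN^*$ is generated by $H^*$, so $F_\xi$ consists of $\int_Fc_{\mathrm{top}}(\cN^*)$ reduced points. The preimage in $\cN$ of the hyperplane $\{\xi=1\}$ is an affine bundle over $F\setminus F_\xi$. Integrating \eqref{eq:two-terms} over this hyperplane and applying (E3) to the cone $Y\cap H$, we get $\Eu_Y(o)=\chi(F)-|F_\xi|$. On the other hand, evaluating \eqref{eq:two-terms} at $o$ gives $\Eu_Y(o)=\chi(F)-c$. Hence $c=|F_\xi|$.
\end{proof}

\section{Block matrices}\label{sec:blocks}

We now prove Theorem~\ref{thm:blocks}, by computing the Euler obstructions of a variety of block matrices and then finding its singularities on a Schubert variety. Fix $d\geq 1$ and $\ell\geq d+1$, and let $p=2d$ and $t=\ell-d-1$. We split the standard basis $\vec{e}_1,\ldots,\vec{e}_n$ into consecutive blocks to obtain decompositions
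\[ \C^n=A\oplus B,\qquad A=A_1\oplus\cdots\oplus A_{p+1},\qquad B=B_1\oplus\cdots\oplus B_{p+1},\]
where $\dim A_i=\dim B_i=\ell$ for $i\leq p$, and $\dim A_{p+1}=\dim B_{p+1}=t$. We write $\pr_j:B\to B_j$ for the projections, and we define
\[ Y'=\{x\in\Hom(A,B) : \rk(x|_{A_i})\leq 1\text{ and }\rk(\pr_j\circ x)\leq 1\text{ for }1\leq i,j\leq p\}.\]
These conditions do not involve the block $\Hom(A_{p+1},B_{p+1})$. If $H\subseteq\Hom(A,B)$ is the subspace where this block vanishes and $Y=Y'\cap H$, then $Y'=Y\times\Hom(A_{p+1},B_{p+1})$.

\begin{lemma}\label{lem:block-values}
The variety $Y$ is irreducible, and $\Eu_Y(0)=\ell^{4d}-M_d$. If $x\in\Hom(A_1,B_{p+1})\subseteq H$ has rank one, then $\Eu_Y(x)=\ell^{4d-1}$.
\end{lemma}

\begin{proof}
Let $F\cong(\PP^{\ell-1})^{2p}$ parametrize collections of lines $L_i\subseteq A_i^*$ and $L'_j\subseteq B_j$ with $1\leq i,j\leq p$. Let $\cN\subseteq F\times H$ be defined by the conditions $x|_{A_i}\in L_i\otimes B$ and $\pr_j\circ x\in A^*\otimes L'_j$. Thus
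\[ \cN=\bigoplus_{i,j}(L_i\otimes L'_j)\ \oplus\ \bigoplus_i(L_i\otimes B_{p+1})\ \oplus\ \bigoplus_j(A_{p+1}^*\otimes L'_j)\]
is a vector bundle of rank $p^2+2pt=2p(\ell-1)=\dim F$. The projection $\pi:\cN\to H$ has image $Y$, which is therefore irreducible. If $x|_{A_i}\neq 0$ then $x$ determines the line $L_i$, and it does so to first order as well. The same is true for $\pr_j\circ x$ and $L'_j$. It follows that $\pi$ is birational onto $Y$.

Consider the locus in $\cN$ where exactly $u$ of the maps $x|_{A_i}$ and exactly $v$ of the maps $\pr_j\circ x$ vanish, for $i,j\leq p$. Its codimension is $(u+v)(p+t)-uv$, and at each of its points $\ker(d\pi)$ has dimension $(u+v)(d+t)$. The difference between these numbers is
\[ (u+v)d-uv=\tfrac12\bigl(u(p-v)+v(p-u)\bigr).\]
It is positive unless $u=v=0$, in which case $\ker(d\pi)=0$, or $u=v=p$, in which case $x=0$. Hence Lemma~\ref{lem:collapse} applies with $o=0$.

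Let $h_i$ and $h'_j$ be the hyperplane classes on the factors of $F$. We have
\[ \int_Fc_{\mathrm{top}}(\cN^*)=\int_F\ \prod_{i,j}(h_i+h'_j)\cdot\prod_i h_i^t\cdot\prod_j (h'_j)^t,\]
which is the coefficient of $\prod_ih_i^d\prod_j(h'_j)^d$ in $\prod_{i,j}(h_i+h'_j)$. This coefficient is $M_d$. To conclude, we note that $\pi^{-1}(0)=F$ has Euler characteristic $\ell^{2p}$, and that for $x$ as in the statement we have $\pi^{-1}(x)\cong(\PP^{\ell-1})^{2p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $a=\dim A$, and let $y\in Fl(n)$ be the flag associated with the ordered basis
\begin{equation}\label{eq:flag-y}
\vec{e}_a,\ \vec{e}_{a-1},\ \ldots,\ \vec{e}_1,\ \vec{e}_n,\ \vec{e}_{n-1},\ \ldots,\ \vec{e}_{a+1}.
\end{equation}
We view each $x\in\Hom(A,B)$ as an endomorphism of $\C^n$ that vanishes on $B$, and we consider
\[ \mu:\bB\times\Hom(A,B)\longrightarrow Fl(n),\qquad \mu(g,x)=g(1+x)y.\]
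The Lie algebras of $\bB$ and of the stabilizer of $y$ together span the Lie algebra of the stabilizer of $A$, which is complementary to $\Hom(A,B)$. So $\mu$ is smooth at $(1,0)$. The locus where $\mu$ is smooth is open and $\bB$-stable. It is also stable under scaling of $x$, since $(1+cx)y$ is the image of $(1+x)y$ under the element $\mathrm{id}_A\oplus c\cdot\mathrm{id}_B$ of $\bT$. Hence $\mu$ is smooth everywhere.

With the evident notation for sums of blocks, the spaces $A_{\leq i}$ and $A\oplus B_{<j}$ are $\bB$-stable, while $(1+x)A_{\geq i}$ and $(1+x)(A\oplus B_{>j})$ are members of the flag $(1+x)y$. We have
\begin{align*}
(1+x)A_{\geq i}\ \cap\ A_{\leq i}&=\ker(x|_{A_i}),\\
(1+x)(A\oplus B_{>j})+(A\oplus B_{<j})&=A\oplus B_{<j}\oplus\im(\pr_j\circ x)\oplus B_{>j}.
\end{align*}
The rank conditions that define $Y'$ are therefore Schubert conditions on $(1+x)y$. In other words, there is a closed $\bB$-stable set $\Omega\subseteq Fl(n)$ with $\mu^{-1}(\Omega)=\bB\times Y'$. The closure of $\mu(\bB\times Y')$ is a Schubert variety $\ol{X}_w\subseteq\Omega$, so $\mu^{-1}(\ol{X}_w)=\bB\times Y'$ as well. By (E1) we get
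\begin{equation}\label{eq:slice}
\Eu_{\ol{X}_w}\bigl((1+x)y\bigr)=\Eu_Y(x)\qquad\text{for all }x\in H.
\end{equation}
The theorem follows by taking $x=0$ and using Lemma~\ref{lem:block-values}.
\end{proof}

We record one more value of the same function, for use in the next section.

\begin{lemma}\label{lem:neighbor}
Suppose that $\ell\geq d+2$, let $y,w$ be as in the proof above, and let $y'$ be the flag obtained by exchanging the adjacent vectors $\vec{e}_1$ and $\vec{e}_n$ in \eqref{eq:flag-y}. Then $e_{y',w}=\ell^{4d-1}$.
\end{lemma}

\begin{proof}
Since $t\geq 1$, the map $x=\vec{e}_1^{\,*}\otimes\vec{e}_n$ belongs to $\Hom(A_1,B_{p+1})$. The element of $\bB$ which sends $\vec{e}_n$ to $\vec{e}_n+\vec{e}_1$ and fixes the other basis vectors takes $y'$ to $(1+x)y$. We conclude by \eqref{eq:slice} and Lemma~\ref{lem:block-values}.
\end{proof}

\section{Prescribing local Euler obstructions}\label{sec:integers}

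The aim of this section is to prove Theorem~\ref{thm:all-integers}. The main point is that certain sums of Euler obstructions of one Schubert variety are Euler obstructions of a larger one. All flag manifolds in this section have type A. We allow the members of a flag to be repeated, and to be $0$ or the whole space. A \defi{coordinate flag} is a $\bT$-fixed one.

\begin{definition}\label{def:realizable}
Let $S$ be a finite set. An integer-valued function $f$ on the $k$-element subsets of $S$ is \defi{realizable} if there exist
\begin{itemize}
\item a coordinate flag with two consecutive members $V_-\subseteq V_+$,
\item an identification of $S$ with the set of standard basis vectors in $V_+\setminus V_-$, and
\item a Schubert variety $Y$ in the manifold of flags with one more member, of dimension $\dim V_-+k$,
\end{itemize}
such that for every $k$-element subset $I\subseteq S$ we have
\[ f(I)=\Eu_Y\bigl(\cdots\subseteq V_-\subseteq V_-+\operatorname{Span}(I)\subseteq V_+\subseteq\cdots\bigr).\]
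When $k=1$ we think of $f$ as a vector in $\Z^S$, and we call it a \defi{realizable vector}.
\end{definition}

\begin{example}\label{ex:pair}
The flags $y$ and $y'$ in Lemma~\ref{lem:neighbor} differ only in their member of dimension $a$. Therefore the vector $(\ell^{4d}-M_d,\ \ell^{4d-1})$ is realizable for $\ell\geq d+2$.
\end{example}

The push-forward of an Euler obstruction function along a Grassmann bundle is usually not an Euler obstruction function. The next lemma shows that it is always the restriction of one.

\begin{lemma}\label{lem:thicken}
Let $G$ be a vector bundle of rank $g$ on a smooth irreducible variety $X$, and let $Y$ be a closed irreducible subvariety of the Grassmann bundle $Gr(k,G)$, with tautological subbundle $K$. For $N\geq k(g-k)+k$, consider the natural proper map of total spaces
\[ \pi:\cN=\Hom(\C^N,K)\longrightarrow\cE=\Hom(\C^N,G),\]
and let $\hat{Y}=\pi(\cN|_Y)$. Then $\Eu_{\hat{Y}}=\pi_*\Eu_{\cN|_Y}$. In particular, for $V\in X$ we have
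\[ \Eu_{\hat{Y}}(V,0)=\int_{Gr(k,G_V)}\Eu_Y\,d\chi.\]
\end{lemma}

\begin{proof}
The statement is local on $X$, so we may assume that $G$ is trivial. A covector on $\cE$ is then a pair $(\eta,\zeta)$ with $\eta\in T^*X$ and $\zeta\in\Hom(G,\C^N)$. The conormal variety of $\cN|_Y$ is the pull-back of the conormal variety $\Lambda$ of $Y$. Hence the pull-back of $(\eta,\zeta)$ to a point $(V,K,x)\in\cN$ belongs to it if and only if $\zeta$ vanishes on $K$ and
\[ (V,K;\ \eta,\ x\circ\zeta)\in\Lambda,\qquad\text{where }x\circ\zeta\in\Hom(G/K,K)=T^*_KGr(k,G).\]
Let $\Sigma$ be the set of all such $(V,K,x,\eta,\zeta)$. It is a closed subset of the vector bundle over $\Lambda$ with fibers $\Hom(\C^N,K)\oplus\Hom(G/K,\C^N)$, and the total space of this bundle has dimension $\dim\cE+k(g-k)$. The locus in the bundle where $x:\C^N\to K$ is not surjective has codimension at least $N-k+1>k(g-k)$, so its dimension is smaller than $\dim\cE$. The part of $\Sigma$ where $x$ is surjective is an affine bundle over an open subset of a vector bundle over $\Lambda$, and so it is irreducible, of dimension $\dim\cE$.

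By (E2), $\pi_*\Eu_{\cN|_Y}$ is a multiple of a single Euler obstruction function. It is supported on $\hat{Y}$, and it is equal to $1$ at a general point of $\hat{Y}$, because a surjective $x$ determines $K$. It is therefore equal to $\Eu_{\hat{Y}}$. The last assertion follows from (E1).
\end{proof}

\begin{lemma}\label{lem:operations}
If $f$ is a realizable function on the $k$-element subsets of $S$, then the following functions are realizable.
\begin{enumerate}
\item The function $I\mapsto f(S\setminus I)$.
\item For $S_0\subseteq S_1\subseteq S$ with $|S_0|\leq k\leq|S_1|$, the function $I\mapsto f(S_0\cup I)$ on subsets of $S_1\setminus S_0$.
\item For a new element $*$, the function on subsets of $S\cup\{*\}$ that sends $I\cup\{*\}$ to $f(I)$ and vanishes on subsets not containing $*$. Likewise, the function that sends $I\subseteq S$ to $f(I)$ and vanishes on subsets containing $*$.
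\item The functions
\[ f^{\uparrow}(J)=\sum_{I\subset J}f(I)\ \text{ for }|J|=k+1,\qquad f^{\downarrow}(J)=\sum_{I\supset J}f(I)\ \text{ for }|J|=k-1.\]
Moreover, $f^{\uparrow}$ has a realization in which the flag corresponding to $J$ lies on the Schubert variety whenever $f(I)\neq 0$ for some $I\subset J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ realize $f$ in a manifold of flags in $\C^n$, and call $K$ the member of the flag between $V_-$ and $V_+$. For (1), we replace each subspace by its annihilator and reverse the order of the dual basis. This operation takes Schubert varieties to Schubert varieties. For (2), we pull $Y$ back to the manifold of flags with two more members, of dimensions $\dim V_-+|S_0|$ and $\dim V_-+|S_1|$, and we use (E1). In view of (1), it suffices to treat the first function in each of (3) and (4).

For (3), we work in $\C\vec{e}_*\oplus\C^n$, where $\vec{e}_*$ is the first basis vector. We consider flags whose members up to $V_-$ have the same dimensions as before, and whose remaining members have dimension larger by one. The conditions $\vec{e}_*\notin V_-$ and $\vec{e}_*\in K$ define a locally closed $\bB$-stable subset, which the projection to $\C^n$ makes into an affine bundle over the original flag manifold. The closure of the preimage of $Y$ is a Schubert variety contained in $\{\vec{e}_*\in K\}$, and by (E1) it realizes the required function.

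For (4), we first pull $Y$ back to the manifold of flags with one more member $G$, where $K\subset G\subseteq V_+$ and $\dim G/K=1$, and we continue to call it $Y$. Let $X$ be the manifold of flags obtained by omitting $K$. We apply Lemma~\ref{lem:thicken} to the bundle $G/V_-$ on $X$, and we obtain $N$ and $\hat{Y}\subseteq\cE=\Hom(\C^N,G/V_-)$. We will compare $\hat{Y}$ with a Schubert variety.

Consider $\C^N\oplus\C^n$, with the basis of $\C^N$ listed first, and flags in it of the form
\[ \cdots\subseteq\tilde{V}_-\subseteq V_0\subseteq\tilde{G}\subseteq\tilde{V}_+\subseteq\cdots.\]
Here the members up to $\tilde{V}_-$ have the same dimensions as in $X$, we have $\dim V_0=\dim V_-+N$, and the members from $\tilde{G}$ on have dimension larger by $N$ than in $X$. Let $O$ be the locally closed $\bB$-stable set of such flags with $\tilde{V}_-\cap\C^N=0$ and $\C^N\subseteq\tilde{G}$. Omitting $V_0$ and projecting to $\C^n$ sends each point of $O$ to a flag $V\in X$. We define $\tilde{Y}\subseteq O$ to be the set of points for which there is a $K$ with
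\[ (V,K)\in Y\qquad\text{and}\qquad V_0\subseteq\C^N\oplus K.\]
This set is closed in $O$ and $\bB$-stable. It is irreducible, being the image of a Grassmann bundle over an affine bundle over $Y$. So it is an open subset of a Schubert variety.

Let $O_0\subseteq O$ be the locus where $\tilde{V}_-\subseteq\C^n$. There is an open embedding $\iota:\cE\to O_0$ over $X$, which sends $(V,x)$ to the flag for which $V_0/V_-\subseteq\C^N\oplus G/V_-$ is the graph of $x$. By construction $\iota^{-1}(\tilde{Y})=\hat{Y}$. The subgroup $1+\Hom(\C^n,\C^N)$ of $\bB$ preserves $\tilde{Y}$, and its action map $\Hom(\C^n,\C^N)\times O_0\to O$ is an affine bundle, because $\tilde{V}_-$ is the graph of a map $V_-\to\C^N$. By (E1) and Lemma~\ref{lem:thicken} we get
\[ \Eu_{\tilde{Y}}(\iota(V,0))=\Eu_{\hat{Y}}(V,0)=\int_{\{K\,:\,V_-\subseteq K\subset G\}}\Eu_Y(V,K)\,d\chi.\]
Now let $V$ be the given coordinate flag, together with $G=V_-+\operatorname{Span}(J)$. The integrand is $\bT$-invariant, so the integral is the sum of its values at the $\bT$-fixed points, which is $f^{\uparrow}(J)$. The flag $\iota(V,0)$ is a coordinate flag with $V_0=\C^N\oplus V_-$ and $\tilde{G}=V_0+\operatorname{Span}(J)$, and its other members do not depend on $J$. Thus $f^{\uparrow}$ is realizable. Finally, if $f(I)\neq 0$ for some $I\subset J$ then $(V,K)\in Y$ for some $K$, and so $\iota(V,0)\in\tilde{Y}$.
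\end{proof}

\begin{lemma}\label{lem:vectors}
Let $(v_1,\ldots,v_q)$ be a realizable vector, and let $\sigma=v_1+\cdots+v_q$. For all $t\geq 1$ and $s\geq 0$, the vector
\[ (\sigma+tv_1,\ \underbrace{\sigma,\ \ldots,\ \sigma}_{s})\]
is realizable. If $v_1\neq 0$, then $\sigma+tv_1=e_{y,w}$ for some $y\leq w$ in a complete flag manifold.
\end{lemma}

\begin{proof}
Let $S=\{1,\ldots,q+s\}$, put $v_i=0$ for $i>q$, and let $S_0$ be a set of $t$ further elements. By Lemma~\ref{lem:operations}(3), there is a realizable function $f$ on the $(t+1)$-element subsets of $S_0\cup S$ such that $f(S_0\cup\{i\})=v_i$ for $i\in S$, and $f$ vanishes on all other subsets. We have $f^{\downarrow}(S_0)=\sigma$, and $f^{\downarrow}(J)=v_i$ for each of the $t$ sets $J$ obtained from $S_0$ by replacing one element with $i$. It follows that
\[ (f^{\downarrow})^{\uparrow}(S_0\cup\{i\})=\sigma+tv_i\qquad\text{for }i\in S.\]
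The first assertion now follows from parts (4) and (2) of Lemma~\ref{lem:operations}. If $v_1\neq 0$, then by part (4) the flag corresponding to $S_0\cup\{1\}$ lies on the Schubert variety that realizes $(f^{\downarrow})^{\uparrow}$. Pulling this variety back to the complete flag manifold gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-integers}]
Since $M_d\leq 2^{4d^2}$, the integer $M_d$ has at most $4d^2$ prime factors. Among the first $4d^2+d+2$ primes there is therefore a prime $\ell\geq d+2$ that does not divide $M_d$. By Chebyshev's estimate, $\ell$ is bounded by a polynomial in $d$, while \eqref{eq:schrijver} gives $M_d^{1/(4d)}\geq 2^d/(2d+1)$. We can thus fix $d$ so large that
\[ \sigma=\ell^{4d}+\ell^{4d-1}-M_d<0.\]
Note that $\sigma$ is not divisible by $\ell$. We choose a prime $t>|\sigma|$ and let $\tau=\sigma+t\ell^{4d-1}$. Then $\tau>0$ and $\gcd(\sigma,\tau)=1$.

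The vector $(\ell^{4d-1},\ \ell^{4d}-M_d)$ is realizable by Example~\ref{ex:pair}. By Lemma~\ref{lem:vectors}, so is the vector $(\tau,\sigma,\ldots,\sigma)$ with any number $s\geq 0$ of entries equal to $\sigma$. A second application of the lemma shows that every integer of the form
\[ s\sigma+u\tau,\qquad s\geq 0,\quad u\geq 2,\]
is equal to $e_{y,w}$ for some $y\leq w$ in a complete flag manifold. As $\sigma$ and $\tau$ are coprime and have opposite signs, every integer has this form.
\end{proof}

\section{Two-step flag manifolds}\label{sec:two-step}

In this section we prove Theorem~\ref{thm:two-step}, by constructing a resolution of $\ol{X}_w$ to which Lemma~\ref{lem:collapse} applies globally. Its building blocks are resolutions of Grassmannian Schubert varieties, of the kind introduced by Kempf and Laksov \cite{KL}. For a vector space $M$ of dimension $2r+t$ with a complete flag $M_\bullet$, we define the \defi{tower}
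\[ T(r,t)=\{U_1\subset\cdots\subset U_r : \dim U_i=i\text{ and }U_i\subseteq M_{2i+t}\}.\]
It is an iterated projective bundle with fibers $\PP^{1+t},\ldots,\PP^{r+t}$. The map to $U_r$ is birational onto a Schubert variety in $Gr(r,M)$, so for a partition $\nu$ we have
\begin{equation}\label{eq:tower-class}
\int_{T(r,t)}s_\nu(U_r^*)=\begin{cases}1&\text{if }\nu=(r+t,\ldots,2+t,1+t),\\ 0&\text{otherwise},\end{cases}
\end{equation}
where $s_\nu$ denotes the Schur polynomial in the Chern roots. A tangent vector $v$ to $T(r,t)$ is a sequence of maps $\phi_i:U_i\to M_{2i+t}/U_i$ such that $\phi_i$ agrees with $\phi_{i-1}$ modulo $U_i$ on $U_{i-1}$. We define the \defi{corank} of $v$ to be $\dim\ker(\phi_r)$, and we set
\[ \kappa_t(j)=(1+t)+(2+t)+\cdots+(j+t).\]

\begin{lemma}\label{lem:tower}
In the total space of the tangent bundle of $T(r,t)$, the vectors of corank $j$ form a subset of codimension at least $\kappa_t(j)$. The non-zero vectors of corank $r$ form a subset of codimension strictly larger than $\kappa_t(r)$.
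\end{lemma}

\begin{proof}
We stratify by the sequence $j_i=\dim\ker(\phi_i)$, with $j_0=0$, and we choose the pairs $(U_i,\phi_i)$ one at a time. Suppose that the first $i-1$ pairs are given, and write $j=j_{i-1}$. The space $M_{2i+t}/U_{i-1}$ has dimension $i+t+1$, and it contains $I=\im(\phi_{i-1})$ as a subspace of codimension $j+t+2$. The next pair consists of a line $L=U_i/U_{i-1}$ in this space, together with the value $u\in M_{2i+t}/U_i$ of $\phi_i$ on one vector of $U_i\setminus U_{i-1}$, which is arbitrary. Let $\ol{I}$ be the image of $I$ in $M_{2i+t}/U_i$.

\noindent{\bf Case 1:} $L\not\subseteq I$. The restriction of $\phi_i$ to $U_{i-1}$ has a kernel of dimension $j$, and $\ol{I}$ has codimension $j+t+1$. We get $j_i=j$ if $u\notin\ol{I}$, and $j_i=j+1$ if $u\in\ol{I}$.

\noindent{\bf Case 2:} $L\subseteq I$. This imposes $j+t+2$ conditions on $L$. The restriction of $\phi_i$ to $U_{i-1}$ has a kernel of dimension $j+1$, and $\ol{I}$ has codimension $j+t+2$. We get $j_i=j+1$ if $u\notin\ol{I}$, and $j_i=j+2$ if $u\in\ol{I}$.

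It follows that $j_i=j+1$ occurs in codimension at least $j+t+1=\kappa_t(j+1)-\kappa_t(j)$, and that $j_i=j+2$ occurs in codimension at least $2(j+t+2)>\kappa_t(j+2)-\kappa_t(j)$. Summing over $i$ gives the first assertion, with a strict inequality if $j_i=j_{i-1}+2$ for some $i$. If there is no such $i$ and $j_r=r$, then $j_i=i$ for all $i$, which means that $v=0$.
\end{proof}

We now fix $m\geq 1$ and let
\[ r=2m,\qquad k=4m-1=2r-1,\qquad a=5m-1,\qquad b=a+2k,\qquad n=a+b,\]
so that $X=Fl(a,b;n)$. We write $\C^i$ for the span of the first $i$ basis vectors. The spaces
\[ A=\C^a,\qquad B=\C^b/\C^a,\qquad C=\C^n/\C^b\]
carry $\bB$-stable complete flags, and so does $A^*$. Let $T_A$ and $T_C$ be the towers $T(r,m-1)$ in $A^*$ and in $C$, let $T_B$ be the tower $T(k,0)$ in $B$, and let $F=T_A\times T_B\times T_C$. We have $\dim T_A=\dim T_C=rk/2$ and $\dim T_B=rk$, so
\[ \dim F=2rk\qquad\text{and}\qquad\chi(F)=\frac{(3m)!}{m!}\cdot(4m)!\cdot\frac{(3m)!}{m!}=\chi_m.\]
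We denote the largest subspaces in the three towers by $R\subseteq A^*$, $K\subseteq B$ and $U\subseteq C$. We let $W\subseteq A$ be the annihilator of $R$, and we let $\tilde{K}\subseteq\C^b$ and $\tilde{U}\subseteq\C^n$ be the preimages of $K$ and $U$. We define
\begin{equation}\label{eq:def-Z}
Z=\{(f,V_1,V_2)\in F\times X : W\subseteq V_1\subseteq\tilde{K}\subseteq V_2\subseteq\tilde{U}\},
\end{equation}
and we let $\pi:Z\to X$ be the projection, which is $\bB$-equivariant. The variety $Z$ is a bundle over $F$ with fibers $Gr(r,r+k)\times Gr(k,r+k)$. It is therefore smooth, irreducible and projective, with
\begin{equation}\label{eq:Z-numbers}
\dim Z=4rk=2\dim F\qquad\text{and}\qquad\chi(Z)=\binom{6m-1}{2m}^2\chi_m.
\end{equation}

\begin{lemma}\label{lem:kernel}
The map $\pi$ satisfies condition (1) of Lemma~\ref{lem:collapse} for the point $o=(\C^a\subset\C^b)$, and it is birational onto the Schubert variety $\ol{X}_w$ given by \eqref{eq:words}.
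\end{lemma}

\begin{proof}
An element of $\ker(d_z\pi)$ is a tangent vector $v=(v_A,v_B,v_C)$ to $F$ along which the inclusions in \eqref{eq:def-Z} persist to first order, with $V_1$ and $V_2$ held fixed. Let $j_A,j_B,j_C$ be the coranks of the components of $v$. The induced first order deformations of $W$, $K$ and $U$ are maps
\[ \phi_A:W\to A/W,\qquad\phi_B:K\to B/K,\qquad\phi_C:U\to C/U,\]
of ranks $r-j_A$, $k-j_B$ and $r-j_C$. The condition on $V_1$ is that it lies between the preimages in $\C^n$ of $\im(\phi_A)$ and $\ker(\phi_B)$, which have dimensions $a-j_A$ and $a+j_B$. The condition on $V_2$ is that it lies between the preimages of $\im(\phi_B)$ and $\ker(\phi_C)$, which have dimensions $b-j_B$ and $b+j_C$. For a given $v$, the possible flags $(V_1,V_2)$ thus form a variety of dimension $j_Aj_B+j_Bj_C$. By Lemma~\ref{lem:tower} and \eqref{eq:Z-numbers}, the pairs $(z,v)$ with given coranks form a set of dimension at most $\dim Z-\Delta$, where
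\[ \Delta=\kappa_{m-1}(j_A)+\kappa_0(j_B)+\kappa_{m-1}(j_C)-j_Aj_B-j_Bj_C.\]
Using $r=2m$ and $k=2r-1$, we can write
\[ \kappa_{m-1}(j)=\frac{k}{2r}\,j^2+\frac{r-1}{2r}\,j(r-j)\qquad\text{and}\qquad\kappa_0(j)=\frac{r}{k}\,j^2+\frac{j(k-j)}{2k},\]
and hence
\[ \Delta=\frac{(kj_A-rj_B)^2+(kj_C-rj_B)^2}{2rk}+\frac{r-1}{2r}\bigl(j_A(r-j_A)+j_C(r-j_C)\bigr)+\frac{j_B(k-j_B)}{2k}.\]
All the terms are non-negative, and $\Delta>0$ unless $(j_A,j_B,j_C)$ is $(0,0,0)$ or $(r,k,r)$. In the first case $V_1=\C^a$ and $V_2=\C^b$, so $\pi(z)=o$. In the second case the pairs with $v\neq 0$ form a set of dimension smaller than $\dim Z$, by the last assertion of Lemma~\ref{lem:tower}. This proves condition (1).

In particular, $\pi$ is generically finite. Its image is a Schubert variety, and by equivariance $\pi$ is a finite unramified covering over the dense cell. The cell is simply connected and $Z$ is irreducible, so $\pi$ is birational onto its image.

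It remains to identify the cell. Say that a subspace $V$ jumps at $i$ if its intersections with the members of the fixed flag of dimensions $i-1$ and $i$ are different. At a general point of $Z$ the following hold.
\begin{itemize}
\item We have $A\subseteq V_2$, and $V_1\cap A=W$ jumps at all positions of $A$ except $1,3,\ldots,2r-1$.
\item The space $K$ jumps at the even positions of $B$. The image of $V_1$ in $B$ is a general $r$-dimensional subspace of $K$, so it jumps at the last $r$ even positions. The space $(V_2\cap\C^b)/A$ is a general subspace of codimension $r$ containing $K$, so it jumps everywhere except at the first $r$ odd positions.
\item We have $V_1\subseteq\C^b$, and the image of $V_2$ in $C$ is $U$, which jumps at the positions $2i+m-1$ for $1\leq i\leq r$.
\end{itemize}
These give the three groups of letters in the word $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-step}(1--2)]
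We use the standard basis to identify $\C^n$ with $A\oplus B\oplus C$. The opposite Schubert cell of $o$ is parametrized by
\[ (x_1,x_2,x_3)\in H=\Hom(A,B)\oplus\Hom(B,C)\oplus\Hom(A,C),\]
where $V_1$ is the graph of $(x_1,x_3)$, and $V_2$ is the sum of $V_1$ and the graph of $x_2$. In these coordinates the inclusions in \eqref{eq:def-Z} become
\[ x_3=0,\qquad x_1(W)=0,\qquad\im(x_1)\subseteq K,\qquad x_2(K)=0,\qquad\im(x_2)\subseteq U.\]
Writing $Q=B/K$, we see that $\pi^{-1}(H)$ is the subbundle $\cN=(R\otimes K)\oplus(Q^*\otimes U)$ of $F\times H$, which has rank $2rk=\dim F$. Together with Lemma~\ref{lem:kernel}, this shows that Lemma~\ref{lem:collapse} applies.

To compute the top Chern class of $\cN^*$ we use the dual Cauchy identity
\begin{equation}\label{eq:cauchy}
\prod_{i=1}^{r}\prod_{j=1}^{q}(x_i+y_j)=\sum_{\nu}s_\nu(x)\,s_{\tilde{\nu}}(y).
\end{equation}
Here $\nu$ ranges over the partitions contained in the rectangle with $r$ rows and $q$ columns, and $\tilde{\nu}$ is the conjugate of the complement of $\nu$ in this rectangle. For $q=k$, the partition $\lambda$ in \eqref{eq:partitions} is its own complement, so $\tilde{\lambda}=\lambda'$. By \eqref{eq:tower-class}, integrating $c_{\mathrm{top}}(R^*\otimes K^*)$ over $T_A$ gives $s_{\lambda'}(K^*)$, and integrating $c_{\mathrm{top}}(U^*\otimes Q)$ over $T_C$ gives $s_{\lambda'}(Q)=s_\lambda(K^*)$. Applying \eqref{eq:tower-class} once more, we find
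\[ \int_Fc_{\mathrm{top}}(\cN^*)=\int_{T_B}s_{\lambda'}(K^*)\,s_\lambda(K^*)=c^{\delta}_{\lambda,\lambda'}=c_m.\]
We conclude that
\[ \Eu_{\ol{X}_w}=\pi_*\one_Z-c_m\cdot\one_{\{o\}}.\]
Part (1) follows by evaluating at $o$, where the fiber of $\pi$ is $F$. Part (2) follows by integrating over $X$, using (E4) and \eqref{eq:Z-numbers}.
\end{proof}

For the lower bound on $c_m$ we use the hive model of Knutson and Tao \cite{KT} (see also \cite{Buch}). A \defi{hive} of size $m$ is an integer-valued function on the triangle $\{(i,j,l)\in\Z^3_{\geq 0}:i+j+l=m\}$, taken up to an additive constant, such that in each unit rhombus the sum of the values at the obtuse vertices is at least the sum of the values at the acute ones. For dominant weights $\mu,\nu,\xi$ of $GL_m$, the coefficient $c^{\xi}_{\mu,\nu}$ counts the hives whose successive differences along the three sides are $\mu$, $\nu$ and $\xi$. A sum of hives is a hive, so adding to a triple of partitions another triple with non-zero coefficient cannot decrease its coefficient. Conjugation preserves Littlewood--Richardson coefficients and turns sums into unions, where $\mu\cup\hat{\mu}$ is the partition whose parts are those of $\mu$ and of $\hat{\mu}$. Therefore
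\begin{equation}\label{eq:union}
c^{\,\xi\cup\hat{\xi}}_{\mu\cup\hat{\mu},\,\nu\cup\hat{\nu}}\geq c^{\xi}_{\mu,\nu}\qquad\text{whenever}\qquad c^{\hat{\xi}}_{\hat{\mu},\hat{\nu}}>0.
\end{equation}
For $u\in\Z$ we let $\theta_u=(u+2m-2,\ldots,u+2,u)$, a dominant weight of $GL_m$.

\begin{lemma}\label{lem:hives}
For all $u,v\in\Z$ we have $c^{\,\theta_{u+v+m-1}}_{\theta_u,\theta_v}\geq 2^{(m-1)(m-2)/6}$.
\end{lemma}

\begin{proof}
After twisting by powers of the determinant we may assume that $u=v=1-m$, so that all three weights are equal to $(m-1,m-3,\ldots,1-m)$. The function $ij+jl+li$ has these differences along every side, and it satisfies every rhombus inequality with a slack of exactly $1$. The obtuse vertices of a unit rhombus are adjacent. Hence, if we subtract $1$ at any set of pairwise non-adjacent interior points, we get a hive with the same boundary. The triangular lattice is $3$-colorable, so at least one third of the $\binom{m-1}{2}$ interior points can be chosen to be pairwise non-adjacent. Each subset of these points gives a different hive.
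\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:two-step}]
All hook lengths of the staircase $\delta$ are odd, so by the Murnaghan--Nakayama rule $s_\delta$ is a polynomial in the odd power sums. Therefore $s_\delta(x,y)=\sum c^{\delta}_{\mu,\nu}s_\mu(x)s_\nu(y)$ is fixed by the involution $s_\nu(y)\mapsto s_{\nu'}(y)$, and we get $c_m=c^{\delta}_{\lambda,\lambda}$. This symmetry is due to Stembridge (see \cite{RSW}).

Now let $x$ and $y$ consist of $r$ variables each, and let $\rho=(r-1,\ldots,1,0)$. Since $\delta=(2r-1,\ldots,1,0)$, the Schur polynomial $s_\delta(x,y)$ is the product of the sums of all pairs of variables. Thus
\[ s_\delta(x,y)=s_\rho(x)\,s_\rho(y)\prod_{i,j=1}^r(x_i+y_j),\]
and \eqref{eq:cauchy} with $q=r$ gives
\[ c_m=\sum_{\nu}c^{\lambda}_{\rho,\nu}\cdot c^{\lambda}_{\rho,\tilde{\nu}}.\]
We keep only the term $\nu=(2m-1,2m-1,\ldots,3,3,1,1)$. This partition is its own complement in the $r\times r$ square, and we have
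\[ \rho=\theta_0\cup\theta_1,\qquad\nu=\theta_1\cup\theta_1,\qquad\tilde{\nu}=\theta_2\cup\theta_0,\qquad\lambda=\theta_m\cup\theta_{m+1}.\]
We apply \eqref{eq:union} and Lemma~\ref{lem:hives}, with $(u,v)=(0,1)$ and $(1,1)$ for the first factor, and with $(u,v)=(0,2)$ and $(1,0)$ for the second. Each factor is at least $2^{(m-1)(m-2)/6}$, which proves (3).

Finally, we have $\chi_m\leq(4m)^{8m}$ and $\binom{6m-1}{2m}^2\leq 2^{12m}$, while $c_m\geq 2^{m(m-3)/3}$. The integers in (1) and (2) are therefore negative as soon as
\[ \frac{m-3}{3}>28+8\log_2m.\]
For $m=300$ the left side is $99$ and the right side is smaller than $94$, and the difference increases with $m$ from there on.
\end{proof}

\section{Classical flag manifolds}\label{sec:classical}

It remains to transfer the examples of Section~\ref{sec:two-step} to other spaces, and to bound Euler obstructions from above. The transfer uses a standard reduction to Levi subgroups.

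\begin{lemma}\label{lem:levi}
Let $\bQ=\bL\ltimes\bU$ be a parabolic subgroup containing $\bB$, with Levi factor $\bL\supseteq\bT$, and let $x\in\bG/\bP$ be a $\bT$-fixed point. Every local Euler obstruction of a Schubert variety in the flag manifold $\bL\cdot x$ is also a local Euler obstruction of a Schubert variety in $\bG/\bP$.
\end{lemma}

\begin{proof}
The stabilizer of $x$ in $\bQ$ is the product of its stabilizers in $\bL$ and in $\bU$. So the projection $\bQ\to\bL$ induces a smooth, surjective, $\bQ$-equivariant map $\bQ\cdot x\to\bL\cdot x$, whose fibers are $\bU$-orbits. The preimage of a Schubert variety is locally closed, irreducible and $\bB$-stable, and we conclude by (E1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
We call a flag manifold \defi{negative} if one of its Schubert varieties has a negative Euler obstruction, and we call $(a,b-a,n-b)$ the \defi{block sizes} of $Fl(a,b;n)$. By Theorem~\ref{thm:two-step} with $m=300$, the two-step flag manifold with block sizes $(1499,2398,1499)$ is negative. If the block sizes of $Fl(a,b;n)$ are at least as large as these, then it has a $\bT$-fixed point whose word begins with $\alpha^{1499}\beta^{2398}\gamma^{1499}$. We apply Lemma~\ref{lem:levi} to this point and to the Levi subgroup generated by $\bT$ and $GL_{5396}$, and we find that $Fl(a,b;n)$ is negative.

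Next, consider the Grassmannian of $d$-dimensional isotropic subspaces, where $\min(d,n-d)\geq 3000$. Let $E$ be a $\bB$-stable maximal isotropic subspace, and identify the opposite one with $E^*$. Let $V'\oplus V''$ be a $\bT$-fixed isotropic subspace with $V'\subseteq E$ of dimension $1500$ and $V''\subseteq E^*$ of dimension $d-1500$. Its orbit under the Levi subgroup $GL(E)$ is the manifold of flags $V'\subseteq(V'')^\perp$ in $E$, which has block sizes $(1500,\,n-d,\,d-1500)$. By Lemma~\ref{lem:levi}, the isotropic Grassmannian is negative.

Under the hypotheses of (1), $X$ maps smoothly and equivariantly onto one of the spaces just considered, so it is negative by (E1). If $X$ is neither a Grassmannian nor a maximal isotropic Grassmannian, then its $N$th dilation satisfies the hypotheses of (1) for all $N\geq 3000$. This proves one implication in (2). The other is the known non-negativity in Grassmannians \cite{BFL}, maximal orthogonal Grassmannians \cite{BF}, and Lagrangian Grassmannians \cite[Theorem~1.1]{LR}, as summarized in \cite[Theorem~1.3]{MS2}.
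\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $m=\lfloor(n+4)/18\rfloor$. We pull the Schubert variety of Theorem~\ref{thm:two-step} back to $Fl(18m-4)$, which is a Schubert variety in $Fl(n)$. This gives
\[ -\min_{y,w}\,e_{y,w}\geq 2^{(m-1)(m-2)/3}-(4m)^{8m},\]
and the lower bound follows because $3\cdot 18^2=972<1000$.

For the upper bound, let $Y$ be the closure of $\bB w\bB$ in the space of $n\times n$ matrices. By (E1), for $y\leq w$ we have $e_{y,w}=\Eu_Y(g_0)$ for an invertible matrix $g_0\in Y$. Under the trace pairing, a matrix $\xi$ is conormal to $\bB g\bB$ at $g$ if and only if $g\xi$ and $\xi g$ are strictly upper triangular. These are $n(n+1)$ quadratic equations in $(g,\xi)$. Over $GL_n$ they define the union of the conormal bundles to the finitely many double cosets, each of which has dimension $n^2$. The conormal variety $\Lambda$ of $Y$ is therefore an irreducible component of their zero locus, and B\'ezout's inequality \cite[Example~8.3.6]{Ful} gives $\deg\Lambda\leq 2^{n(n+1)}$.

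By a theorem of L\^e and Teissier \cite[Corollaire~5.1.2]{LT}, $\Eu_Y(g_0)$ is the alternating sum of the multiplicities at $g_0$ of the general polar varieties of $Y$ of codimensions $0,\ldots,\dim Y-1$. Each of these is the closure of the set of smooth points of $Y$ whose conormal space meets a general linear subspace $D$ non-trivially. It is thus the closure of the projection of a union of irreducible components of $\Lambda\cap\{\xi\in D\}$. The sum of the degrees of the components does not increase under linear sections or linear projections, and the multiplicity at a point is at most the degree. Hence $|e_{y,w}|\leq n^2\cdot 2^{n(n+1)}$.
\end{proof}

\begin{thebibliography}{AMSS23}

\bibitem[AMSS23]{AMSS} P.~Aluffi, L.~C.~Mihalcea, J.~Sch\"urmann, and C.~Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. \textbf{172} (2023), 3257--3320.

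\bibitem[BF97]{BF} B.~D.~Boe and J.~H.~G.~Fu, \emph{Characteristic cycles in Hermitian symmetric spaces}, Canad. J. Math. \textbf{49} (1997), 417--467.

\bibitem[Bra02]{Bra} T.~Braden, \emph{On the reducibility of characteristic varieties}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2037--2043.

\bibitem[BLS00]{BLS} J.-P.~Brasselet, D.~T.~L\^e, and J.~Seade, \emph{Euler obstruction and indices of vector fields}, Topology \textbf{39} (2000), 1193--1208.

\bibitem[BFL90]{BFL} P.~Bressler, M.~Finkelberg, and V.~Lunts, \emph{Vanishing cycles on Grassmannians}, Duke Math. J. \textbf{61} (1990), 763--777.

\bibitem[Buc00]{Buch} A.~S.~Buch, \emph{The saturation conjecture (after A.~Knutson and T.~Tao)}, Enseign. Math. (2) \textbf{46} (2000), 43--60.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer-Verlag, Berlin, 1998.

\bibitem[KSa97]{KSa} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

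\bibitem[KSc90]{KSc} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer-Verlag, Berlin, 1990.

\bibitem[KL74]{KL} G.~Kempf and D.~Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. \textbf{132} (1974), 153--162.

\bibitem[Ken90]{Ken} G.~Kennedy, \emph{MacPherson's Chern classes of singular algebraic varieties}, Comm. Algebra \textbf{18} (1990), 2821--2839.

\bibitem[KT99]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products. I. Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem[LT81]{LT} D.~T.~L\^e and B.~Teissier, \emph{Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres}, Ann. of Math. (2) \textbf{114} (1981), 457--491.

\bibitem[LR22]{LR} P.~LeVan and C.~Raicu, \emph{Euler obstructions for the Lagrangian Grassmannian}, Algebr. Comb. \textbf{5} (2022), 299--318.

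\bibitem[Mac74]{Mac} R.~D.~MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. (2) \textbf{100} (1974), 423--432.

\bibitem[MS20]{MS1} L.~C.~Mihalcea and R.~Singh, \emph{Mather classes and conormal spaces of Schubert varieties in cominuscule spaces}, arXiv:2006.04842.

\bibitem[MS23]{MS2} L.~C.~Mihalcea and R.~Singh, \emph{Characteristic cycles of IH sheaves of simply laced minuscule Schubert varieties are irreducible}, arXiv:2308.06249.

\bibitem[Pol99]{Polo} P.~Polo, \emph{Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups}, Represent. Theory \textbf{3} (1999), 90--104.

\bibitem[RSW07]{RSW} V.~Reiner, K.~M.~Shaw, and S.~van~Willigenburg, \emph{Coincidences among skew Schur functions}, Adv. Math. \textbf{216} (2007), 118--152.

\bibitem[Sch83]{Sch} A.~Schrijver, \emph{Bounds on the number of Eulerian orientations}, Combinatorica \textbf{3} (1983), 375--380.

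\bibitem[VW13]{VW} K.~Vilonen and G.~Williamson, \emph{Characteristic cycles and decomposition numbers}, Math. Res. Lett. \textbf{20} (2013), 359--366.

\bibitem[Wil14]{Wil1} G.~Williamson, \emph{A reducible characteristic variety in type $A$}, arXiv:1405.3479.

\bibitem[Wil17]{Wil2} G.~Williamson, \emph{On torsion in the intersection cohomology of Schubert varieties}, J. Algebra \textbf{475} (2017), 207--228.

\end{thebibliography}

\end{document}
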